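\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\MMS}{\mathsf{MMS}}

\title{Why Maximum Nash Welfare Is Strongly Fair:\\
A Short Proof for Bi-valued Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Wu, and Zhou (2026) determined how fair Maximum Nash Welfare (MNW)
allocations are when each agent has two possible values for a good.
These allocations are $2/3$-EFX and $2/3$-GMMS. They are $6/7$-PMMS if the
two values are common to all agents, and exactly PMMS if, in addition, one
value divides the other. None of the ratios can be improved.
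In this paper, we give a short, self-contained proof of this characterization.
One exchange lemma yields both the EFX and the GMMS guarantee, and also shows
that EFX implies $2/3$-GMMS in this setting.
For common values, both PMMS guarantees follow from the observation that PMMS
can only fail towards a bundle with at least four small items.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among agents with additive valuations, some
envy may be unavoidable, so fairness is measured by weaker criteria.
\emph{Envy-freeness up to one item} (EF1)~\cite{LMMS04,Budish11} and
\emph{up to any item} (EFX)~\cite{CKMPSW19} compare an agent's bundle with
another bundle from which an item has been deleted.
The \emph{maximin share} (MMS)~\cite{Budish11} compares it with what she could
secure by cutting the goods into bundles and choosing last.
Imposing this test within every pair of agents gives PMMS~\cite{CKMPSW19}, and
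imposing it within every group gives GMMS~\cite{BBKN18}.

\paragraph{Maximum Nash Welfare Allocations.}
Caragiannis et al.~\cite{CKMPSW19} proved that maximizing the product of the
utilities gives an allocation that is EF1 and Pareto optimal.
In general, this rule approximates neither EFX nor MMS within a constant
factor~\cite{ABFHV21,CKMPSW19}.
Lin, Wu, and Zhou~\cite{LWZ26} showed that it approximates both when each
agent uses only two values, and found the exact ratios.
Their analysis of EFX and GMMS takes thirteen lemmas, and their analysis of
PMMS ends in an enumeration of small bundles.
We show that four short lemmas suffice for all of these results.

\subsection{Our Contribution}

We reprove the main result of~\cite{LWZ26}, the characterization in
Table~\ref{tab:ratios}, including tightness and the boundary case of zero
values. The ratios are not new; our contribution is the proof, which relies on
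no earlier theorem.
We do not revisit the complementary results of~\cite{LWZ26} on tri-valued
instances and on other welfare objectives.

\begin{table}[htbp]
\centering
\caption{The tight ratios of MNW allocations~\cite{LWZ26}.
Exact EFX is due to~\cite{ABFHV21}.}
\label{tab:ratios}
\smallskip
\begin{tabular}{lccc}
\toprule
 & \textbf{EFX} & \textbf{PMMS} & \textbf{GMMS}\\
\midrule
\textbf{Personalized Bi-valued}
 & $2/3$ {\scriptsize(Thm.~\ref{thm:efx})}
 & $2/3$ {\scriptsize(Thm.~\ref{thm:pbpmms})}
 & $2/3$ {\scriptsize(Thm.~\ref{thm:gmms})}\\
\textbf{Bi-valued}
 & $1$ {\scriptsize(Lem.~\ref{lem:efx})}
 & $6/7$ {\scriptsize(Thm.~\ref{thm:pmms})}
 & $2/3$ {\scriptsize(Thm.~\ref{thm:gmms})}\\
\textbf{Factored Bi-valued}
 & $1$ {\scriptsize(Lem.~\ref{lem:efx})}
 & $1$ {\scriptsize(Thm.~\ref{thm:pmms})}
 & $2/3$ {\scriptsize(Thm.~\ref{thm:gmms})}\\
\bottomrule
\end{tabular}
\end{table}

The simplification comes from three steps.

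\paragraph{One Exchange Lemma.}
Consider an agent with utility $x$ who values small items at $1$ and large
items at $k$. Only the case $x<2k$ needs work.
We show that if a large item and any second item are deleted from another
bundle, she values the remainder at no more than $x/2$
(Lemma~\ref{lem:exchange}).
The argument does not distinguish bundles by their number of large items, and
it gives $2/3$-EFX at once.

\paragraph{Explicit Weights for GMMS.}
In~\cite{LWZ26}, the number of small items accompanying a large one is bounded
by $x(x+1)/(x+k)$, which can be close to $2x/3$. That bound must then be
compared, in several cases, with an estimate of the maximin share.
The exchange lemma gives the bound $t=\lfloor x/2\rfloor+1$ instead.
We can therefore count a large item as $t$ small ones (or $2t$ if $k>x$) and
finish by averaging. The same proof covers MNW allocations and EFX allocations.

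\paragraph{Four Small Items for PMMS.}
For common values, we show that both sides of a partition violating PMMS must
contain two more small items than the agent's own bundle
(Lemma~\ref{lem:four}).
This replaces the enumeration and explains the constant $6/7$.

\subsection{Related Work}

\paragraph{Fairness of MNW Allocations.}
The closest work is~\cite{LWZ26}, which contains the only earlier proof of the
characterization that we know, and we borrow from it.
Lemma~\ref{lem:transfer}(b) appears there as Lemma~3.7, under the stronger
hypothesis that $2/3$-EFX fails.
The first swap in our exchange lemma is a variant of the one in their
Lemma~3.8, and they use the second swap on bundles with two large items.
What we add is that this second swap bounds the owner's value for \emph{every}
large item, and that this one bound is enough.
The four hard instances are theirs, one with slightly altered parameters.
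Deriving EF1 from single transfers is due to Caragiannis et
al.~\cite{CKMPSW19}.
Amanatidis et al.~\cite{ABFHV21} proved that MNW implies EFX for common
values; for personalized values it does not~\cite{BMP25,JT25}.

\paragraph{Weighting Arguments.}
Chen et al.~\cite{CEKS13} used weight functions to bound the optimum in machine
covering. Qin~\cite{Qin26} adapted their weights to show that EFX implies
$10/17$-MMS for additive valuations, and Hosseini and Pathak~\cite{HP26} use
auxiliary weights for ordinal MMS guarantees with bi-valued goods.
Our GMMS proof follows the scheme of~\cite{CEKS13,Qin26}.
Its weights are related to the count in~\cite[Lemma~3.14]{LWZ26}, where small
items make up for missing large ones.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $m$ items, and agent $i$ has
a non-negative additive valuation $v_i$.
An allocation $\bX=(X_1,\dots,X_n)$ partitions $M$ and gives $X_i$ to
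agent~$i$.
We abbreviate $B\cup\{g\}$ and $B\setminus\{g\}$ to $B+g$ and $B-g$.

\begin{definition}[EF1 and $\alpha$-EFX]
An allocation is EF1 if, for all agents $i,j$ with $X_j\neq\emptyset$, some
$h\in X_j$ satisfies $v_i(X_i)\ge v_i(X_j-h)$.
It is $\alpha$-EFX if $v_i(X_i)\ge\alpha\cdot v_i(X_j-h)$ for all $i,j$ and
all $h\in X_j$.
Agent $i$ \emph{strongly envies} $j$ if $v_i(X_j-h)>v_i(X_i)$ for some
$h\in X_j$.
\end{definition}

\begin{definition}[$\alpha$-GMMS and $\alpha$-PMMS]
Let $\MMS_i(T,r)$ be the largest $\mu$ such that $T$ splits into $r$ bundles,
each worth at least $\mu$ to agent $i$.
An allocation is $\alpha$-GMMS if
\[
v_i(X_i)\ge\alpha\cdot\MMS_i\Big(\bigcup_{j\in N'}X_j,\,|N'|\Big)
\qquad\text{whenever } i\in N'\subseteq N,
\]
and $\alpha$-PMMS if this holds for the groups with $|N'|=2$.
\end{definition}

We drop $\alpha$ from the notation when it equals $1$.

\begin{definition}[MNW Allocations]
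An allocation is MNW if it maximizes $\prod_{i\in N}v_i(X_i)$.
\end{definition}

When the maximum is positive, no two agents can raise the product of their
utilities by trading items. In particular, no trade is a \emph{Pareto
improvement}, that is, one that helps one of them without hurting the other.
This is the only property of MNW that we use.

\section{Fairness Guarantee for EFX and GMMS}\label{sec:main}

We begin with the classes of instances.

\begin{definition}[Bi-valued Instances]
An instance is \emph{personalized bi-valued} if each agent $i$ has numbers
$a_i>b_i\ge0$ with $v_i(g)\in\{a_i,b_i\}$ for all $g\in M$.
It is \emph{bi-valued} if all agents have the same pair $(a,b)$, and
\emph{factored bi-valued} if moreover $a/b$ is an integer.
\end{definition}

We assume that $m\ge n$ and that every $b_i$ is positive;
Appendix~\ref{app:zero} removes both assumptions.
After scaling, $v_i(g)\in\{1,k_i\}$ with $k_i>1$.
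No bundle of an MNW allocation is empty, since a positive product is
attainable. The same holds for EFX allocations, since an agent with no item
would strongly envy an agent with two.

From now on we fix an agent $i$ and write
\[
x=v_i(X_i)\ge1,\qquad k=k_i,\qquad y=v_j(X_j),
\]
where $j\neq i$ is the other agent under consideration.
An item $g$ is \emph{large} if $v_i(g)=k$ and \emph{small} if $v_i(g)=1$.
These two words always refer to $v_i$.

If $\bX$ is MNW, moving an item $e\in X_j$ to agent $i$ shows that
$(x+v_i(e))(y-v_j(e))\le xy$, that is,
\begin{equation}\label{eq:transfer}
v_i(e)\cdot\big(y-v_j(e)\big)\le x\cdot v_j(e).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\bX$ be MNW. Then \textup{(a)} $\bX$ is EF1, and
\textup{(b)} if $i$ strongly envies $j$, then $y\le x+1$.
\end{lemma}
\begin{proof}
Let $e^*\in X_j$ maximize $v_i$.

(a) By~\eqref{eq:transfer}, $v_i(e)\le(x+v_i(e^*))\,v_j(e)/y$ for all
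$e\in X_j$. Summing gives $v_i(X_j)\le x+v_i(e^*)$.

(b) If $j$ valued all items of $X_j$ equally, then~\eqref{eq:transfer} would
give $v_i(e^*)(|X_j|-1)\le x$, which rules out strong envy.
So $v_j(e)=1$ for some $e\in X_j$, and~\eqref{eq:transfer} gives
$y-1\le v_i(e)(y-1)\le x$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $\bX$ be MNW or EFX, and suppose that $x<2k$.
If $g,h\in X_j$ are distinct and $g$ is large, then
\[
k\le x\qquad\text{and}\qquad v_i(X_j-g-h)\le x/2 .
\]
\end{lemma}
\begin{proof}
If $v_i(X_j-h)\le x$, then $0\le v_i(X_j-g-h)\le x-k<x/2$ and we are done.
Otherwise $i$ strongly envies $j$, so $\bX$ is MNW and $y\le x+1$ by
Lemma~\ref{lem:transfer}.

The bundle $X_i$ contains a large item. If it did not, swapping $X_i$ with
$X_j-h$ would be a Pareto improvement: $i$ would gain, and $j$ would hold
$x+1\ge y$ items.
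Hence $k\le x$, and $X_i$ consists of one large item and $s=x-k<k$ small items.

Swap these $s$ items with any large item $e\in X_j$.
Agent $i$ then has utility $2k$ and agent $j$ has at least $y-v_j(e)+s$, so
$2k\,(y-v_j(e)+s)\le(k+s)\,y$.
As $0\le s/k<1$ and $y-2k<1$, we get
\begin{equation}\label{eq:half}
2\,v_j(e)\ \ge\ y-\frac{s}{k}\,(y-2k)\ >\ y-1 .
\end{equation}
Since $v_j(X_j-h)\le y-1$, taking $e=g$ shows that $v_j(X_j-g-h)<(y-1)/2$.
By~\eqref{eq:half} again, $X_j-g-h$ contains no large item. Therefore
\[
v_i(X_j-g-h)=|X_j-g-h|\le v_j(X_j-g-h)<\frac{y-1}{2}\le\frac{x}{2}.\qedhere
\]
\end{proof}

\subsection{EFX Guarantee for Personalized Bi-valued Instances}

\begin{theorem}[\cite{LWZ26}]\label{thm:efx}
All MNW allocations of personalized bi-valued instances are $2/3$-EFX.
No larger constant is possible.
\end{theorem}

We start with tightness. In every example, boxes mark the allocation.

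\begin{example}
Take an integer $r\ge2$ and the following $r+2$ items.
\[
\begin{array}{lccccc}
\toprule
 & g_1 & g_2 & g_3 & \cdots & g_{r+2}\\
\midrule
\textup{Agent 1} & \boxed{r} & 1 & \boxed{1} & \cdots & \boxed{1}\\
\textup{Agent 2} & 2r & \boxed{2r} & 1 & \cdots & 1\\
\bottomrule
\end{array}
\]
If agent $2$ gets $g_1$, $g_2$ and $c$ further items, the product is
$(r-c)(4r+c)\le4r^2$. Otherwise the utilities sum to at most $4r$.
So the marked allocation, with product $4r^2$, is MNW.
Its ratio $v_2(X_2)/v_2(X_1-g_3)=2r/(3r-1)$ tends to $2/3$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:efx}]
If $x\ge2k$, then EF1 gives $v_i(X_j)\le x+k\le3x/2$.
Let $x<2k$ and $h\in X_j$.
If $X_j-h$ contains a large item, then Lemma~\ref{lem:exchange} gives
$v_i(X_j-h)\le k+x/2\le3x/2$.
If not, $h$ maximizes $v_i$ over $X_j$, and EF1 gives $v_i(X_j-h)\le x$.
\end{proof}

\subsection{GMMS Guarantee for MNW and EFX Allocations}

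\begin{theorem}[\cite{LWZ26}]\label{thm:gmms}
In a personalized bi-valued instance, an allocation that is MNW or EFX is
$2/3$-GMMS. No larger constant is possible, even for factored bi-valued
instances and allocations with both properties.
\end{theorem}

Again we give the hard instance first.

\begin{example}
The following allocation is EFX and has product $48$.
\[
\begin{array}{lcccccc}
\toprule
 & g_1 & g_2 & g_3 & g_4 & g_5 & g_6\\
\midrule
\textup{Agent 1} & \boxed{2} & 2 & 2 & 1 & 1 & 1\\
\textup{Agent 2} & 2 & \boxed{2} & \boxed{2} & 1 & 1 & 1\\
\textup{Agent 3} & 2 & 2 & 2 & \boxed{2} & \boxed{2} & \boxed{2}\\
\bottomrule
\end{array}
\]
When agent $3$ gets $1$, $2$, $3$ or $4$ items, the product is at most
$4\cdot4\cdot2$, $3\cdot4\cdot4$, $2\cdot4\cdot6$ or $2\cdot2\cdot8$,
respectively, and otherwise it is zero.
So the allocation is MNW, while $v_1(X_1)=2$ and $\MMS_1(M,3)=3$.
\end{example}

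\begin{proof}[Proof of Theorem~\ref{thm:gmms}]
Fix a group $N'\ni i$ and any partition of $\bigcup_{j\in N'}X_j$ into $|N'|$
parts. We must find a part $P$ with $v_i(P)\le3x/2$.
If $x\ge2k$, then EF1 gives $v_i(X_j)\le3x/2$ for every $j$, and $P$ exists by
averaging.

Suppose that $x<2k$, and let $t=\lfloor x/2\rfloor+1$.
Then $t-1\le x/2<t$. Also $t\le x$, because $t=1$ when $1\le x<2$, and
$x/2+1\le x$ when $x\ge2$. Define additive weights by
\[
w(g)=
\begin{cases}
1 & \text{if $g$ is small},\\
t & \text{if $g$ is large and $k\le x$},\\
2t & \text{if $g$ is large and $k>x$}.
\end{cases}
\]
The bundle $X_i$ consists either of $x<2t$ small items, or of one large item
and $x-k<t$ small items. Hence $w(X_i)<2t$.
Every other bundle has $w(X_j)\le2t$. This is clear for a single item, so let
$|X_j|\ge2$.
\begin{itemize}
\item If $X_j$ has no large item, then EF1 gives $w(X_j)=|X_j|\le x+1<2t+1$.
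\item If $g\in X_j$ is large, put $R=X_j-g$.
By Lemma~\ref{lem:exchange}, large items weigh $t$, and $v_i(R-h)\le x/2<k$ for
every $h\in R$.
So $R$ is a single item or a set of at most $t$ small items, and
$w(X_j)=t+w(R)\le2t$.
\end{itemize}
By averaging, some part $P$ has $w(P)\le2t-1$.
If $P$ contains a large item, then $k\le x$ and $v_i(P)\le k+(t-1)$.
Otherwise $v_i(P)\le t+(t-1)$.
Both bounds are at most $x+x/2$.
\end{proof}

\section{Fairness Guarantee for PMMS}\label{sec:pmms}

We now turn to bi-valued instances, in which every agent uses the values $1$
and $k$. Let $\bX$ be MNW, keep the notation of Section~\ref{sec:main}, and put
$\mu=\MMS_i(X_i\cup X_j,2)$.

\paragraph{Roadmap.}
We first recover exact EFX from Lemma~\ref{lem:transfer}, and then show that
$x<\mu$ forces four small items into $X_j$.
Together, these facts give the guarantees for bi-valued and factored instances.
We return to personalized values at the end.

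\begin{lemma}[\cite{ABFHV21}]\label{lem:efx}
The allocation $\bX$ is EFX.
\end{lemma}
\begin{proof}
If $i$ strongly envies $j$, then $v_i(X_j)>x+1\ge y$ by
Lemma~\ref{lem:transfer}. So some $e\in X_j$ has $v_i(e)=k$ and $v_j(e)=1$.
Now~\eqref{eq:transfer} gives $x\ge k(y-1)\ge k(|X_j|-1)$, which rules out
strong envy.
\end{proof}

The exchange in the next proof extends that of~\cite[Lemma~4.1]{LWZ26}, which
treats the case where $X_j$ has no small item.

\begin{lemma}\label{lem:four}
If $x<\mu$, then $X_j$ contains at least four small items.
\end{lemma}
\begin{proof}
Split $X_i\cup X_j$ into $P$ and $Q$ with $v_i(P),v_i(Q)>x$, and let $s$ be the
number of small items in $X_i$.
It suffices to show that $P$ has at least $s+2$ small items.
By symmetry so does $Q$, and then $X_j$ has at least $2(s+2)-s\ge4$.

Put $A=P\cap X_j$, $B=Q\cap X_i$, and $\delta=v_i(A)-v_i(B)=v_i(P)-x>0$.
By exchanging items of equal $v_i$-value between $P$ and $Q$, we may assume
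that no item of $A$ has the same $v_i$-value as an item of $B$.
The set $A$ is nonempty since $\delta>0$. So is $B$, since otherwise
$Q\subsetneq X_j$ would violate EFX.
Thus one of $A,B$ consists of large items and the other of small items.

Suppose that $A$ is the set of large items.
Then $v_j(e)\ge v_i(e)$ for all $e\in X_j$, since otherwise swapping $e$ with
an item of $B$ would be a Pareto improvement. Hence
\[
y-\delta\ge v_i(X_j)-\delta=v_i(Q)>x.
\]
Moreover $v_j(A)\le v_i(A)$ and $v_j(B)\ge v_i(B)$, so $v_j(Q)\ge y-\delta$.
Giving $P$ to $i$ and $Q$ to $j$ yields a product of at least
$(x+\delta)(y-\delta)=xy+\delta(y-\delta-x)>xy$, a contradiction.

So $A$ consists of small items and $B$ of large items.
Then $\delta>0$ gives $|A|>k>1$, and $P$ has $s+|A|\ge s+2$ small items.
\end{proof}

A violation with exactly four small items does occur.

\begin{example}\label{ex:pmms}
In the instance below, if agent $2$ gets $c$ items, the product is at most
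$c(7-c)\le12$.
\[
\begin{array}{lcccccc}
\toprule
 & g_1 & g_2 & g_3 & g_4 & g_5 & g_6\\
\midrule
\textup{Agent 1} & \boxed{1.5} & \boxed{1.5} & 1 & 1 & 1 & 1\\
\textup{Agent 2} & 1 & 1 & \boxed{1} & \boxed{1} & \boxed{1} & \boxed{1}\\
\bottomrule
\end{array}
\]
The marked allocation is therefore MNW, with $v_1(X_1)=3$ and
$\MMS_1(M,2)=3.5$.
\end{example}

\begin{theorem}[\cite{LWZ26}]\label{thm:pmms}
All MNW allocations of bi-valued instances are $6/7$-PMMS, and no larger
constant is possible. If the instance is factored, they are PMMS.
\end{theorem}
\begin{proof}
Suppose that $x<\mu$. By Lemma~\ref{lem:four}, $X_j$ has four small items, and
applying EFX to one of them gives $4\le v_i(X_j)\le x+1$. Thus $x\ge3$ and
\[
x<\mu\le\frac{x+v_i(X_j)}{2}\le x+\frac12\le\frac76\,x .
\]
In a factored instance this is impossible, because $x$ and $\mu$ are integers.
Example~\ref{ex:pmms} shows tightness.
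\end{proof}

For personalized values, Theorem~\ref{thm:gmms} already gives $2/3$-PMMS, and
our last example matches it.

\begin{example}
Consider the following instance.
\[
\begin{array}{lcccc}
\toprule
 & g_1 & g_2 & g_3 & g_4\\
\midrule
\textup{Agent 1} & 2 & 2 & \boxed{1} & \boxed{1}\\
\textup{Agent 2} & \boxed{4} & \boxed{4} & 1 & 1\\
\bottomrule
\end{array}
\]
If agent $2$ gets both $g_1$ and $g_2$, the product is $16$, $9$ or $0$.
Otherwise the utilities sum to at most $8$.
So the marked allocation is MNW, with $v_1(X_1)=2$ and $\MMS_1(M,2)=3$.
\end{example}

This proves the remaining entry of Table~\ref{tab:ratios}.

\begin{theorem}[\cite{LWZ26}]\label{thm:pbpmms}
All MNW allocations of personalized bi-valued instances are $2/3$-PMMS.
No larger constant is possible.
\end{theorem}

\section{Conclusion and Open Problems}

We have derived the tight guarantees of MNW for bi-valued goods from a few
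trades between two agents.
The proof shows why the EFX and GMMS ratios agree for personalized values: in
the only nontrivial case, the set that the agent compares with her own bundle
splits into a piece worth at most $x$ and a remainder worth at most $x/2$.
The argument applies to every allocation with positive utilities in which no
pair of agents can raise their product.
It would be interesting to know whether such an allocation can be found in
polynomial time for personalized bi-valued instances, and whether Pareto
optimality can be obtained along with it.

\appendix

\section{Discussion of Zero Values and Empty Bundles}\label{app:zero}

Here we allow $b_i=0$ and $m<n$, under the usual
conventions~\cite{CKMPSW19,ABFHV21,LWZ26}.
An MNW allocation first maximizes the number of agents with positive utility,
and then the product of these utilities.
Items that nobody values are added last, to the bundle of an unenvied agent.
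They change no share and create no strong envy, so we ignore them.

It remains true that no trade between two agents raises their product or is a
Pareto improvement, and both facts survive scaling.
In particular, \eqref{eq:transfer} holds, and every agent values each of her
own items positively. There are three cases for agent $i$.

\paragraph{When $b_i=0$.}
Scale $v_i$ to take values in $\{0,1\}$.
By~\eqref{eq:transfer}, $v_i(e)\le(x+1)\,v_j(e)/y$ for every $e\in X_j$.
Summing gives $v_i(X_j)\le x+1$, and $v_i(X_j-h)<x+1$ for each $h\in X_j$.
The bundles of any group containing $i$ thus have average value below $x+1$.
By integrality, agent $i$ gets exact EFX and GMMS.

\paragraph{When $b_i>0$ and $X_i=\emptyset$.}
Now~\eqref{eq:transfer} forces $|X_j|\le1$ for all $j$, so $i$ strongly envies
nobody. Every group containing $i$ holds fewer items than it has members, so
her share in it is zero.

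\paragraph{When $b_i>0$ and $X_i\neq\emptyset$.}
If $b_j>0$ and $X_j\neq\emptyset$, our four lemmas hold for the pair $i,j$ as
written, since their proofs involve no third agent.
If $X_j=\emptyset$, there is nothing to prove for this pair.
If $b_j=0$, then $j$ values all her items equally, so $i$ does not strongly
envy $j$, by the first sentence in the proof of Lemma~\ref{lem:transfer}(b).
Hence EF1 and Lemma~\ref{lem:exchange} hold for this pair too, and these are
all that Theorems~\ref{thm:efx} and~\ref{thm:gmms} use.
Such a pair does not arise in Theorem~\ref{thm:pmms}, where $b_j=b_i$.

\medskip
Finally, for EFX allocations, the proof of Theorem~\ref{thm:gmms} uses only
$v_i$, so it applies unchanged in the third case.
In the first two cases, EFX directly gives $v_i(X_j)\le x+1$ and $|X_j|\le1$,
respectively, and we conclude as above.

\end{document}
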